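# Short proofs of the Abramsky–Zvesper theorems on interactive diagonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramsky and Zvesper recast the Brandenburger–Keisler paradox as a fixed-point theorem for any number of agents in any regular category. They also characterized belief-complete relations by their behaviour under composition. We give direct proofs of both results at full strength. The first follows from one image factorization. For the second, the test relation $S(y)=p\cup\{y\}$ replaces an argument by contraposition and cases. This proof is constructive and works in every coherent category. A counterexample in groups shows that "coherent" cannot be weakened to "regular".

## 1. Previous results and what is new

Brandenburger and Keisler [BK] proved that no two-person belief model is assumption-complete for its own first-order language. Abramsky and Zvesper [AZ] explained this through two results.

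- Their headline result is the **BK Fixpoint Lemma**, whose strongest form is the multi-agent one in [AZ, §6]. This is Theorem 1 below.
- The one result they label a theorem is the **Compositional Characterization** [AZ, §7]. This is Theorem 2 below.

The simplest proofs I know of these statements are those in [AZ], and all comparisons refer to its arXiv text. Pacuit [P], Başkent [Ba] and Yamada [Yam] study the paradox in modal and non-classical settings. Yanofsky [Yan] and Roberts [R] weaken the hypotheses of Lawvere's one-person theorem [L], and Roberts notes that his generalization differs from that of [AZ]. The October 2026 survey [H, §11.3] still refers to [AZ] for the proofs.

**The fixed-point theorem.** The proof in [AZ] forms the composite of the belief relations and introduces *very weak point surjectivity*. A Basic Lemma says that the composite has this property. That lemma is proved for two agents in sets, transferred through the soundness of regular logic, and stated without proof for more agents. A separate relational version of Lawvere's lemma then gives the fixed point.

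Our proof needs no intermediate lemma, no notion of point surjectivity, no calculus of relations and no soundness theorem. It observes that one fibre of the object of closed walks is a product, and reads off its image. This handles every number of agents at once.

The diagonal predicate itself is not new. It is that of [BK] and [AZ], and its analogue for membership cycles goes back to Quine [Q]. Theorem 1 contains Cantor's theorem, and I do not shorten Cantor's diagonal step or the elementary two-person argument in sets. The saving is in the proof of the general theorem.

**The characterization.** The forward implication is immediate from the definitions. For the converse, [AZ] argues by contraposition, builds a characteristic function into $\{0,1\}$, and distinguishes two ways in which belief can fail. We use a different test relation, which produces the required state directly, without complements, contraposition or cases.

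**A consequence.** The authors of [AZ] remark that their characterization depends on the freedom to choose predicates, and ask for a more general formulation. The new test uses only a predicate already given, and Theorem 3 extends the characterization to coherent categories. To my knowledge, this test and Theorem 3 are new.

No result of [AZ], [BK] or [L] is used in the proofs.

## 2. The fixed-point theorem

### Setting

A *cover*, written $\twoheadrightarrow$, is an arrow that factors through no proper subobject of its codomain. A category is *regular* if it has finite limits, every arrow factors as a cover followed by a monomorphism, and covers are stable under pullback.

We use two standard facts [J, A1.3]: covers compose, and the factorization is unique up to isomorphism. Its monic part is the *image*. By stability, images commute with pullback. In sets, covers are surjections.

Write $\mathrm{Sub}(X)$ for the subobjects of $X$, and $f^*$ for pullback along $f$. A *propositional operator* is a family of maps $\tau_X:\mathrm{Sub}(X)\to\mathrm{Sub}(X)$ commuting with all $f^*$. It need not be monotone. A *fixed point* is an $s\in\mathrm{Sub}(1)$ with $\tau_1(s)=s$. The pullback of such an $s$ to any object is then fixed too.

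A *belief cycle* consists of relations
$$R_i\rightarrowtail A_{i-1}\times A_i\qquad(1\le i\le n+1),\qquad A_0=A_{n+1}=A,\quad n\ge0 .$$
For a point $c:1\to A$ and $0\le k\le n$, the object of walks of length $k$ from $c$ is
$$W_k=\{(y_0,\dots,y_k):\ y_0=c,\ R_1(y_0,y_1),\dots,R_k(y_{k-1},y_k)\}.$$
Thus $W_0\cong1$. In this section, braces contain only conjunctions of equations and relations, so they denote finite limits.

The *BK assumptions* for $c$ and $p\in\mathrm{Sub}(A)$ are:

**(S)** Each projection $W_k\to W_{k-1}$, for $1\le k\le n$, is a cover.

**(A)** $\{(y,x)\in W_n\times A: R_{n+1}(y_n,x)\}=W_n\times p$, as subobjects of $W_n\times A$.

In words, every walk from $c$ of length less than $n$ can be extended, and the endpoint of every walk of length $n$ assumes $p$. These are exactly the conditions
$$c\models\Box_1\cdots\Box_{k-1}\Diamond_k\top\quad(1\le k\le n),\qquad c\models\Box_1\cdots\Box_n\boxplus_{n+1}p$$
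of [AZ, §6]. For two agents ($n=1$), the two inclusions in (A) are their sequents (A1) and (A2), and (S) is (A3).

### Statement and proof

**Theorem 1.** *Take a belief cycle in a regular category. Suppose that for every $p\in\mathrm{Sub}(A)$, some $c:1\to A$ satisfies (S) and (A). Then every propositional operator $\tau$ has a fixed point.*

**Proof.** Let
$$Z=\{(y_0,\dots,y_n):R_1(y_0,y_1),\dots,R_n(y_{n-1},y_n),\ R_{n+1}(y_n,y_0)\}$$
be the object of closed walks, and let $D$ be the image of the projection $y_0:Z\to A$. Choose $c$ for $p=\tau_A(D)$, and put $s=c^*p$.

Setting $x=c$ in (A) shows that the fibre $Z_c$ of $Z$ over $c$ is $W_n\times s$. By (S), $W_n\to1$ is a cover, so its pullback $W_n\times s\to s$ is a cover. Hence
$$Z_c=W_n\times s\ \twoheadrightarrow\ s\ \rightarrowtail\ 1$$
is an image factorization. Images commute with pullback, so $s=c^*D$. Therefore
$$\tau_1(s)=\tau_1(c^*D)=c^*\tau_A(D)=s.\qquad\blacksquare$$

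### The other forms of the lemma

The proof uses the BK assumptions only for $p=\tau_A(D)$, and naturality only along $c$. It therefore also gives the restricted forms in [AZ].

- **Definable predicates** [AZ, §2]. The hypothesis may be limited to any class of predicates containing $\tau_A(D)$. For $n=1$, the predicate $D(x)$ is $\exists y\,(R_1(x,y)\wedge R_2(y,x))$. Taking $\tau$ to be complementation in sets gives the Brandenburger–Keisler contradiction.

- **Provability** [AZ, §3]. The syntactic category of a regular or first-order theory is regular. Its subobjects are formulas modulo provable equivalence, and pullback along a constant is substitution [J, D1.4]. A closed formula context $O[\cdot]$ acts on $\mathrm{Sub}(A)$ and $\mathrm{Sub}(1)$, and commutes with substitution of $c$. So from (A1)–(A3) for $p=O[D]$, the same proof gives $D(c)\dashv\vdash O[D(c)]$.

## 3. The compositional characterization

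Here we work in sets, as [AZ, §7] does. "Nonempty" means "having an element". For relations $R\subseteq A\times B$ and $S\subseteq B\times C$, write
$$R(x)=\{y:R(x,y)\},\qquad S[U]=\bigcup_{y\in U}S(y),\qquad \boxplus_Sq=\{y:S(y)=q\}.$$
The composite is given by $(R;S)(x)=S[R(x)]$.

Let $\mathcal P$ be a family of nonempty subsets of $B$. The relation $R$ is

- *assumption-complete for $\mathcal P$* if each $p\in\mathcal P$ equals some $R(x)$;
- *belief-complete for $\mathcal P$* if each $p\in\mathcal P$ contains some nonempty $R(x)$.

A *test* consists of a set $C$, a family $\mathcal Q$ of nonempty subsets of $C$, and a relation $S\subseteq B\times C$, such that:

1. $S$ is assumption-complete for $\mathcal Q$;
2. $\boxplus_Sq\in\mathcal P$ for every $q\in\mathcal Q$.

As in [AZ], the family $\mathcal Q$ is chosen together with $C$. Condition 1 follows from condition 2, since members of $\mathcal P$ are nonempty.

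**Theorem 2.** *$R$ is belief-complete for $\mathcal P$ if and only if, for every test $(C,\mathcal Q,S)$, the composite $R;S$ is assumption-complete for $\mathcal Q$.*

**Proof.** ($\Rightarrow$) Given $q\in\mathcal Q$, choose a nonempty $R(x)\subseteq\boxplus_Sq$. Then $S[R(x)]$ is a nonempty union of copies of $q$, so it equals $q$.

($\Leftarrow$) Given $p\in\mathcal P$, put
$$S(y)=p\cup\{y\}\qquad(y\in B).$$
Then $\boxplus_Sp=p$, so $(B,\{p\},S)$ is a test. Hence $S[R(x)]=p$ for some $x$. Now $R(x)\subseteq p$ because $y\in S(y)$, and $R(x)$ is nonempty because $p$ is. $\blacksquare$

The proof does not use excluded middle. It also introduces no new set or predicate: the only freedom it needs is to pass from $\mathcal P$ to the subfamily $\{p\}$.

Some such freedom is necessary. Suppose every set were required to carry all its nonempty subsets as predicates. Take $A=\{*\}$, $B=\{0,1\}$ and $R(*)=B$, so that $R$ is not belief-complete. An assumption-complete $S\subseteq B\times C$ has at most two distinct rows, which forces $|C|\le1$. Then $S[B]=C$, so $R$ would pass every test.

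## 4. How far the new proof extends

This section is not needed for Theorems 1 and 2.

A regular category is *coherent* if subobjects have finite unions that are stable under pullback. Such a category need not have complements or a subobject classifier, so characteristic functions need not exist. The new test relation, however, always exists.

The definitions of §3 make sense in any regular category, as follows.

- Replace "nonempty" by *inhabited*, meaning that $U\to1$ is a cover.
- For a point $x:1\to A$, let $R(x)\rightarrowtail B$ be the fibre of $R$ over $x$.
- For $U\rightarrowtail B$, put $S|_U=S\wedge(U\times C)$, and let $S[U]$ be the image of $S|_U\to C$. Stability of images gives $(R;S)(x)=S[R(x)]$.
- Let $\boxplus_Sq=p$ mean that, for every $U\rightarrowtail B$,
$$S|_U=U\times q\iff U\le p .$$
- Define tests by condition 2 alone: for each $q\in\mathcal Q$ there is $p\in\mathcal P$ with $\boxplus_Sq=p$.

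In sets these agree with the earlier definitions.

**Theorem 3.** *The equivalence in Theorem 2 holds in every coherent category. Its forward implication holds in every regular category. Its converse fails in the regular category of groups.*

**Proof.** *Forward implication.* Given $q$, choose an inhabited $U=R(x)\le\boxplus_Sq$. Then
$$S|_U=U\times q\twoheadrightarrow q\rightarrowtail C$$
is an image factorization, so $S[U]=q$.

*Converse in a coherent category.* Given $p\in\mathcal P$, put $S=(B\times p)\vee\Delta_B$, where $\Delta_B$ is the diagonal. Stability of unions gives
$$S|_U=(U\times p)\vee\Delta_U,$$
which equals $U\times p$ exactly when $U\le p$. So $(B,\{p\},S)$ is a test, and some $U=R(x)$ has $S[U]=p$.

Since $\Delta_U\le S|_U$, we have $U\le S[U]=p$. The cover $S|_U\twoheadrightarrow p\twoheadrightarrow1$ factors through $U\to1$, so $U$ is inhabited.

*Failure in groups.* Every group is inhabited. Let $A$ be trivial, let $B$ be the symmetric group on three letters, and let $R=A\times B$. Take $\mathcal P=\{p\}$, where $p$ is a subgroup of order two. The only row of $R$ is $B$, so $R$ is not belief-complete.

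Now take any test, so that $S$ is a subgroup of $B\times C$, and take any $q\in\mathcal Q$. Then $\boxplus_Sq=p$, and in particular $S(1)=q$. Let $K$ be the projection of $S$ to $B$, and put
$$N=\{y:(y,1)\in S\}.$$
Conjugating inside $S$ shows that $N$ is a normal subgroup of $K$.

Each nonempty $S(y)$ is a coset of $q$, so $S(y)=q$ exactly when $y\in N$. Hence $N=p$. But $p$ is its own normalizer in $B$, so $K=p$. It follows that $S[B]=S[p]=q$. Thus $R$ passes every test. $\blacksquare$
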